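# A short proof of the localisation formula for character sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achar and Aubert express the value of a character sheaf at an element $\sigma v$ as a sum, over double cosets in a relative Weyl group, of generalised Green functions of the centraliser of $\sigma$. We obtain the formula by applying one counting lemma twice, once to the group and once to the centraliser. The statement in their 2008 preprint omits certain scalars and fails for $\mathrm{GL}_2$. We prove the formula with these scalars for every connected reductive group. We also prove it exactly as printed whenever its Green functions are well defined.

## 1. Introduction

Let $G$ be a connected reductive group over $\overline{\mathbb F}_q$ with Frobenius endomorphism $F$. Let $\sigma v$ be the Jordan decomposition of an element of $G^F$, and put $H=Z_G^\circ(\sigma)$. The main theorem of Achar and Aubert [AA, Théorème 4.3] gives the characteristic function of a character sheaf $A_E$ as

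$$
\chi_{A_E}(\sigma v)=\sum_{j=1}^r\ \sum_{\nu\in\mathcal N_j}\ \sum_{E'}\langle E,E'\rangle_\nu\,Q_{E'}(v).\tag{1}
$$

Here $j$ indexes classes of Levi subgroups of $H$, $\mathcal N_j$ is a set of double cosets, and the $Q_{E'}$ are combinations of generalised Green functions of $H$. Definitions are in §4.

**Previous work.** The case $\sigma=1$ goes back to Lusztig [Lu86] and was completed by Digne–Lehrer–Michel [DLM] and Taylor [T]. Shoji treated the unipotent series (see [AA, §1]), and Mœglin and Waldspurger treated classical groups [MW, W]. Roth [R, §4] studies restriction to mixed classes at the level of sheaves, by following the endomorphism algebra through a decomposition of the induced complex.

The proof in [AA] starts from two formulas of Lusztig, (L1) and (L2) below. It then uses:

- a case-by-case comparison of Green functions (Lemme 3.5);
- a count of rational points taken from [MW] (Lemme 4.1);
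- a sequence of rearrangements of sums over twisted conjugacy classes (Lemmes 3.3 and 4.2).

**A necessary correction.** The definition of $Q_{E'}$ in [AA] relies on Lemme 3.5, which says that the Green functions in (L2) depend only on the Levi subgroup of $H$. This is false in general, and so is (1).

Take $G=\mathrm{GL}_2$ with $q$ odd, and let $\varepsilon$ be the quadratic character of $\mathbb F_q^\times$. Induce from the diagonal torus the local system with characteristic function $\theta(\mathrm{diag}(a,b))=\varepsilon(a)$. The result is a simple character sheaf $A$. For $\sigma=\mathrm{diag}(a,1)$ with $a$ a non-square,

$$\chi_A(\sigma)=\varepsilon(a)+\varepsilon(1)=0 .$$

On the right of (1), $H$ is the torus, $r=1$, there are two double cosets, and both pairings equal $1$. So the right side is $2Q(1)$, where $Q$ is the Green function of the torus. This is non-zero for every choice of Frobenius structure. The missing scalars are the values $-1$ and $1$ of $\theta$ at the two diagonal conjugates of $\sigma$.

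All references to [AA] are to the arXiv version of October 2008. I have not compared the revised journal version, and I claim no priority for the correction.

**What is new.** The main contribution is the proof. We start from the same two formulas of Lusztig, but sum over all $F$-stable conjugates of the cuspidal datum instead of over a Weyl group. Localisation becomes a change of variable, and the double cosets appear as orbits of $H$. No twisted centraliser or conjugacy class has to be counted. A uniform argument with reflections replaces the case analysis.

The theorem in §4 gives the corrected formula without the assumptions in [AA] on the $2$-cocycle and on the structure of the relative Weyl group. It also gives (1) verbatim whenever the Green functions in (1) are well defined. The separate bound on $r$ in [AA, §6] is neither used nor reproved.

## 2. Background

We write $\operatorname{Av}$ for the average over a finite set. The average over the empty set is $0$.

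### Twisting

Let $\Gamma$ be a connected group with Frobenius $F$, and let $M$ be a closed connected $F$-stable subgroup. We compute in $\Gamma\rtimes\langle F\rangle$, where $FhF^{-1}=F(h)$. If $hMh^{-1}$ is $F$-stable, the *type* of $h$ is the image of $h^{-1}Fh$ in the coset $(N_\Gamma(M)/M)F$.

**(T)** *Every element $c$ of this coset is the type of some $h_c\in\Gamma$. The elements of type $c$ form the set $\Gamma^Fh_cM$.*

The first assertion is Lang's theorem for $\Gamma$. For the second, $xh_c$ has type $c$ exactly when $x^{-1}F(x)\in h_cMh_c^{-1}$, and we apply Lang's theorem to that group.

### Cuspidal data

A *datum* is a triple $t=(L_t,\Sigma_t,\mathcal E_t)$, where $L_t$ is a Levi subgroup of $G$ and $(\Sigma_t,\mathcal E_t)$ is a cuspidal pair for $L_t$ [Lu84, 2.4]. Thus $\Sigma_t$ is the preimage of a conjugacy class of $L_t/Z^\circ(L_t)$. The local system $\mathcal E_t$ on $\Sigma_t$ is irreducible and is taken up to isomorphism. It is invariant under conjugation by $L_t$ and under translation by $Z^\circ(L_t)$.

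The group $G\rtimes\langle F\rangle$ acts on data. Let $K_t$ be the semisimple perverse sheaf on $G$ induced from $t$. If $F$ fixes $t$, a Frobenius structure $\phi:F^*\mathcal E_t\xrightarrow{\sim}\mathcal E_t$ exists and is unique up to a scalar. It induces one on $K_t$, also written $\phi$, whose characteristic function we call $R_{t,\phi}$.

Fix an $F$-stable datum $t_0=(L,\Sigma,\mathcal E)$ and a simple summand $A$ of $K_{t_0}$ with a Frobenius structure $\varphi_A$. Every $F$-stable character sheaf arises in this way. Put

$$X=Gt_0,\qquad W_L=N_G(L)/L,\qquad W=\operatorname{Stab}_{W_L}(t_0),\qquad C=WF .$$

Then $C$ is the set of elements of $W_LF$ that fix $t_0$. For $c\in C$, choose $g_c\in G$ of type $c$ and a Frobenius structure $\phi_c$ for $t_c=g_ct_0\in X^F$.

For $t\in X^F$, let $\tau(t,\phi)$ be the trace of the *inverse* of the automorphism

$$f\longmapsto\phi\circ F^*f\circ\varphi_A^{-1}\qquad\text{of }\operatorname{Hom}(A,K_t).$$

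We have

$$\tau(xt,x\phi)=\tau(t,\phi)\qquad(x\in G^F).\tag{2}$$

Indeed, since $G$ is connected, the equivariant structure of $A$ is unique and so commutes with $\varphi_A$. Hence $(A,\varphi_A)$ is isomorphic to its conjugate by $x$.

Write $\tau(c)=\tau(t_c,\phi_c)$. Under the assumptions and normalisations of [AA, §2.1], $A=A_E$ for an irreducible representation $E$ of $W$, and $\tau(c)=\operatorname{Tr}(c,\widetilde E)$ for the chosen extension $\widetilde E$.

### Localisation

For a semisimple $s\in G$, let $X_s$ be the set of $t\in X$ such that $s$ is the semisimple part of an element of $\Sigma_t$. For $t\in X_s$, define $\operatorname{loc}_s(t)=(M,\mathcal O,\mathcal F)$ by

$$M=Z^\circ_{L_t}(s),\qquad \mathcal O=\{u\in M\text{ unipotent}:su\in\Sigma_t\},\qquad \mathcal F=(u\mapsto su)^*\mathcal E_t ,$$

with $\mathcal F$ taken up to isomorphism. For $s=\sigma$ we write this triple as $(M_t,\mathcal O_t,\mathcal F_t)$.

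If $t\in X_\sigma^F$, then $\phi$ restricts to $\mathcal F_t$ and defines a generalised Green function $Q_{t,\phi}$ of $H$ [Lu85, 8.3]. It is the characteristic function, on unipotent elements, of the complex induced from $(M_t,\,Z^\circ(M_t)\mathcal O_t,\,1\boxtimes\mathcal F_t)$.

We use four results of Lusztig, all of which are also used in [AA].

**(L1)** [Lu85, 10.4, 10.6] We have $\chi_A=\operatorname{Av}_{c\in C}\tau(c)R_{t_c,\phi_c}$. This expresses the orthogonality relations for the twisted group algebra $\operatorname{End}(K_{t_0})$.

**(L2)** [Lu85, Theorem 8.5] For $t\in X^F$,

$$R_{t,\phi}(\sigma v)=\frac1{|L_t^F|}\sum_{\substack{x\in G^F\\ xt\in X_\sigma}}\frac{|M_{xt}^F|}{|H^F|}\,Q_{xt,x\phi}(v).$$

**(L3)** [Lu84, 2.7, 2.10], [Lu85, 7.11] If $\operatorname{loc}_s(t)=(M,\mathcal O,\mathcal F)$, then $Z^\circ(M)=Z^\circ(L_t)$, $\mathcal O$ is a unipotent class of $M$, and $\mathcal F$ is a direct sum of irreducible cuspidal local systems.

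**(L4)** [Lu84, Theorem 9.2] Let $M$ be a Levi subgroup of a connected reductive group $\Gamma$, with an irreducible cuspidal local system on a unipotent class of $M$. Then $N_\Gamma(M)$ preserves the class and the isomorphism class of the local system. If $M$ is a maximal proper Levi subgroup, then $|N_\Gamma(M)/M|=2$.

For $t\in X_\sigma$, the group $M_t=H\cap L_t$ is the centraliser in $H$ of the torus $Z^\circ(L_t)$, so it is a Levi subgroup of $H$. By (L3) it determines $L_t$:

$$L_t=Z_G(Z^\circ(M_t)).\tag{3}$$

The stabilisers of $t$ in $G$ and in $H$ have identity components $L_t$ and $M_t$ respectively.

## 3. Two lemmas

The first lemma is the standard weighted count of rational points in an orbit. For maximal tori it is a familiar device in Deligne–Lusztig theory.

**Lemma 1.** *Let $\Gamma$ be a connected group with Frobenius $F$, and let $\Gamma\rtimes\langle F\rangle$ act on a set. Let $s$ be a point whose stabiliser $\Gamma_s$ is closed and has $F$-stable identity component $M$. Let $D$ be the set of elements of $(N_\Gamma(M)/M)F$ that fix $s$, and choose $h_d$ of type $d$ for each $d\in D$. Then, for every $\Gamma^F$-invariant function $f$ on the set $(\Gamma s)^F$ of $F$-fixed points of the orbit,*

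$$\sum_{t\in(\Gamma s)^F}\frac{|(\Gamma_t^\circ)^F|}{|\Gamma^F|}\,f(t)=\operatorname*{Av}_{d\in D}f(h_ds).$$

*Proof.* Let $Y=\{hM\in\Gamma/M: F\text{ fixes }hs\}$. If $hM\in Y$, then $h^{-1}Fh$ fixes $s$ and therefore normalises $M$. So $Y$ consists of the cosets whose type lies in $D$. In particular, both sides vanish if $D$ is empty.

Otherwise $D$ is a coset of $\Gamma_s/M$, so every fibre of the surjection $Y\to(\Gamma s)^F$ has $|D|$ elements. Hence $|D|$ times the left side is the same sum taken over $Y$. By (T), the cosets of type $d$ form one $\Gamma^F$-orbit, of size $|\Gamma^F|/|(h_dMh_d^{-1})^F|$. Together they contribute $f(h_ds)$. ∎

The second lemma is the part of [AA, Lemme 3.5] that does not involve Frobenius structures. Its proof borrows from the construction of relative affine Weyl groups (see [LY, §2.4]) the idea of finding reflections in centralisers of semisimple elements.

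**Lemma 2.** *If $t\in X_\sigma$ and $t'\in X$ satisfy $L_{t'}=L_t$, then $t'\in X_\sigma$ and $\operatorname{loc}_\sigma(t')=\operatorname{loc}_\sigma(t)$.*

*Proof.* Put $Z=Z^\circ(L)$. Let $\Sigma_{\rm ss}$ be the set of semisimple parts of elements of $\Sigma$, and write $P(s)=\operatorname{loc}_s(t_0)$ for $s\in\Sigma_{\rm ss}$. Let $N$ be the group of those $n\in N_G(L)$ that preserve $\Sigma_{\rm ss}$ and satisfy $P(nsn^{-1})=nP(s)$ for all $s$. We can write $t=gt_0$ and $t'=gnt_0$ with $n\in N_G(L)$, so it suffices to prove $N=N_G(L)$.

The group $Z\times L$ acts transitively on $\Sigma_{\rm ss}$, and $P(zlsl^{-1})=lP(s)$. Hence $N$ contains $L$. It also contains every $n\in N_G(L)$ that fixes both $s$ and $P(s)$ for a single $s\in\Sigma_{\rm ss}$.

Choose a maximal torus of $L$ containing some $s_0\in\Sigma_{\rm ss}$. The roots of $G$ outside $L$ are non-trivial on $Z$. Their kernels cut $V=X_*(Z)\otimes\mathbb R$ into chambers. The group $W_L$ permutes the chambers freely: an element fixing a chamber fixes, by averaging, a cocharacter in it, and the centraliser of that cocharacter is $L$.

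Let $\alpha$ be a root outside $L$. Choose $z\in Z$ with $\alpha(zs_0)=1$, and put

$$s=zs_0,\qquad M=Z_L^\circ(s),\qquad \Gamma=Z_G^\circ(s)\cap Z_G\big((Z\cap\ker\alpha)^\circ\big).$$

Then $\Gamma$ is connected reductive, and $M=Z_\Gamma(Z)$ is a Levi subgroup of it. This subgroup is proper because $\alpha$ is a root of $\Gamma$. It is maximal because $Z^\circ(M)=Z$ by (L3), and $\Gamma$ centralises a subtorus of codimension one in $Z$.

By (L3) and (L4), there is $n\in N_\Gamma(M)\setminus M$, and it fixes $P(s)$. It also fixes $s$ and normalises $Z$, hence $L$. So $n\in N$. On $V$ it is non-trivial, has finite order and fixes $\ker\alpha$ pointwise, so it is a reflection.

Thus any two adjacent chambers are exchanged by an element of $N$. So $N/L$ is transitive on chambers, and freeness gives $N/L=W_L$. ∎

## 4. The localisation formula

### Double cosets

Consider the $H$-classes of subgroups $M_t$, $t\in X_\sigma$, that contain an $F$-stable member. Choose $F$-stable representatives $M_1,\dots,M_r$. Choose $g_j\in G$ such that $g_jt_0\in X_\sigma$ and $M_{g_jt_0}=M_j$.

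By (3), the group $g_jLg_j^{-1}$ is $F$-stable and is normalised by $N_H(M_j)$. So $y\mapsto g_j^{-1}yg_j$ identifies $N_H(M_j)/M_j$ with a subgroup $W_j\subset W_L$. It also identifies $(N_H(M_j)/M_j)F$ with a coset $C_j\subset W_LF$ of $W_j$. For $d\in C_j$, choose $h_d\in H$ of type $d$ relative to $M_j$.

Put $\mathcal N_j=W\backslash W_L/W_j$. For $\nu\in\mathcal N_j$, choose a representative $w_\nu$, with a lift $\dot w_\nu\in N_G(L)$, and put

$$s_\nu=g_j\dot w_\nu^{-1}t_0,\qquad D_\nu=C_j\cap w_\nu^{-1}Cw_\nu .$$

Thus $D_\nu$ is the set of elements of $(N_H(M_j)/M_j)F$ that fix the datum $s_\nu$. By Lemma 2, all the $s_\nu$ and $F(s_\nu)$, for $\nu\in\mathcal N_j$, lie in $X_\sigma$ and have the same localisation $(M_j,\mathcal O_j,\mathcal F_j)$. In particular this triple is $F$-stable.

Let $d\in D_\nu$ and $c=w_\nu dw_\nu^{-1}$. The element $h_dg_j\dot w_\nu^{-1}$ has type $c$ relative to $L$. By (T) it lies in $xg_cL$ for some $x\in G^F$, which we fix. Then $h_ds_\nu=xt_c$, and we put

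$$Q[\nu,d]=Q_{xt_c,\,x\phi_c}.\tag{4}$$

This is one of the Green functions in (L2). Its Levi subgroup is $h_dM_jh_d^{-1}$.

### Green functions and weights

Let $I_j$ be the set of isomorphism classes of $F$-stable irreducible constituents of $\mathcal F_j$. If $\mathcal F_j$ is irreducible, then $I_j$ has one element and the index $\iota$ below can be ignored.

By (L4), the $F$-stable constituents of $h_d\mathcal F_j$ are the $h_d\iota$ with $\iota\in I_j$. Give each a Frobenius structure, and let $Q^\iota_d$ be its Green function. By (T) and (L4), $W_j$-conjugate elements $d$ give $H^F$-conjugate local systems. We choose the structures compatibly with these conjugations, so that $d\mapsto Q^\iota_d$ is a class function on $C_j$, meaning invariant under $W_j$.

In the situation of (4) we have $\mathcal F_{xt_c}\cong h_d\mathcal F_j$. Define the *weight* $\omega^\iota_\nu(d)$ as the trace of Frobenius on the multiplicity space $\operatorname{Hom}(h_d\iota,\mathcal F_{xt_c})$. Induction is a linear functor, and isotypic components moved by $F$ contribute nothing to a trace. Therefore

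$$Q[\nu,d]=\sum_{\iota\in I_j}\omega_\nu^\iota(d)\,Q_d^\iota .\tag{5}$$

The weights can be read off from the cuspidal function, since the same decomposition gives

$$\chi_{\mathcal E_{t_c},\phi_c}(x^{-1}\sigma ux)=\sum_{\iota\in I_j}\omega^\iota_\nu(d)\,\chi_{h_d\iota}(u)\qquad(u\in\mathcal O_{xt_c}^F).$$

For example, suppose $L$ is a torus and all Frobenius structures are trivial on the stalk at $1$. Then $\chi_{\mathcal E_{t_c},\phi_c}$ is a character $\theta_c$ of $L_{t_c}^F$, and the weight is $\theta_c(x^{-1}\sigma x)$.

Finally, let $E'$ run over the irreducible representations of $W_j$ that extend to the group generated by $C_j$, and fix extensions $\widetilde E'$. For any class function $d\mapsto Q_d$ on $C_j$, orthogonality of characters on a coset gives

$$Q_d=\sum_{E'}\operatorname{Tr}(d,\widetilde E')\,Q_{E'},\qquad\text{where}\quad Q_{E'}=\operatorname*{Av}_{d\in C_j}\operatorname{Tr}(d^{-1},\widetilde E')\,Q_d .\tag{6}$$

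In particular this defines $Q^\iota_{E'}$, which is independent of $A$ and $\nu$.

### Statement and proof

**Theorem.** (a) *We have*

$$\chi_A(\sigma v)=\sum_{j=1}^r\ \sum_{\nu\in\mathcal N_j}\ \sum_{\iota\in I_j}\ \sum_{E'}\langle A,E'\rangle^\iota_\nu\;Q^\iota_{E'}(v),$$

*where*

$$\langle A,E'\rangle_\nu^\iota=\operatorname*{Av}_{d\in D_\nu}\ \omega_\nu^\iota(d)\,\tau(w_\nu dw_\nu^{-1})\operatorname{Tr}(d,\widetilde E').$$

(b) *Take $A=A_E$ as in [AA]. Suppose that for each $j$ there is a class function $d\mapsto Q_d$ on $C_j$ with $Q[\nu,d]=Q_d$ for all $\nu\in\mathcal N_j$ and $d\in D_\nu$. Then (1) holds, with $Q_{E'}$ as in (6) and*

$$\langle E,E'\rangle_\nu=\operatorname*{Av}_{d\in D_\nu}\operatorname{Tr}(w_\nu dw_\nu^{-1},\widetilde E)\operatorname{Tr}(d,\widetilde E').$$

In [AA], $Q_d$ is defined as "the" Green function attached to $h_dM_jh_d^{-1}$. The hypothesis of (b) holds whenever that definition is unambiguous.

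*Proof.* Put

$$\mathsf R(t)=\tau(t,\phi)R_{t,\phi}(\sigma v)\quad(t\in X^F),\qquad \mathsf Q(t)=\tau(t,\phi)Q_{t,\phi}(v)\quad(t\in X_\sigma^F).$$

Rescaling $\phi$ multiplies the two factors of each product by inverse scalars, so neither product depends on $\phi$. By (2), $\mathsf R$ is $G^F$-invariant and $\mathsf Q$ is $H^F$-invariant.

*Step 1: Lemma 1 for $G$.* Apply Lemma 1 to the average in (L1). Then insert (L2), using (2), and substitute $t$ for $xt$:

$$
\begin{aligned}
\chi_A(\sigma v)&=\sum_{t\in X^F}\frac{|L_t^F|}{|G^F|}\,\mathsf R(t)
=\frac1{|G^F|}\sum_{x\in G^F}\ \sum_{\substack{t\in X^F\\ xt\in X_\sigma}}\frac{|M_{xt}^F|}{|H^F|}\,\mathsf Q(xt)\\
&=\sum_{t\in X_\sigma^F}\frac{|M_t^F|}{|H^F|}\,\mathsf Q(t).
\end{aligned}
$$

*Step 2: Lemma 1 for $H$.* Split the last sum according to the $H$-orbits in $X_\sigma$. An orbit that contributes contains a datum with $M_t=M_j$, for a unique $j$. By (3) and Lemma 2, the data with $M_t=M_j$ are exactly the $g_jw^{-1}t_0$ with $w\in W\backslash W_L$. Two of them are $H$-conjugate exactly when they are conjugate under $N_H(M_j)$. So their orbits are represented, without repetition, by the $s_\nu$ with $\nu\in\mathcal N_j$.

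Lemma 1 for the orbit $Hs_\nu$ has $D=D_\nu$. Together with (2) and (4), it gives

$$
\chi_A(\sigma v)=\sum_{j,\nu}\ \operatorname*{Av}_{d\in D_\nu}\mathsf Q(h_ds_\nu)
=\sum_{j,\nu}\ \operatorname*{Av}_{d\in D_\nu}\tau(w_\nu dw_\nu^{-1})\,Q[\nu,d](v).
$$

*Step 3: expansion.* For (a), substitute (5) and expand each $Q^\iota_d$ by (6). For (b), substitute $Q[\nu,d]=Q_d$ and expand by (6). ∎

## 5. Complements

**The notation of [AA].** In $W_L\rtimes\langle F\rangle$, their twisting elements are $\gamma_1=Fw_1$ and $\eta_j=Fa_j$. They act on $W$ and $W_j$ by $y\mapsto\gamma_1^{-1}y\gamma_1$ and $y\mapsto\eta_j^{-1}y\eta_j$. Thus $C=\gamma_1W$ and $C_j=\eta_jW_j$, and their $Q_w$ is our $Q_{\eta_jw}$. Their pairing is an average over

$$W(\nu)=w_1W\cap F^{-1}(w_\nu)\,a_jW_j\,w_\nu^{-1}.$$

The map $\underline w\mapsto d=w_\nu^{-1}F\underline w\,w_\nu$ is a bijection from $W(\nu)$ to $D_\nu$. Their maps $\kappa$ and $\lambda$ satisfy $\kappa(\underline w)\gamma_1=w_\nu dw_\nu^{-1}$ and $\lambda(\underline w)\eta_j=d$. Hence their summand is

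$$\operatorname{Tr}(\gamma_1\kappa(\underline w),\widetilde E)\operatorname{Tr}(\eta_j\lambda(\underline w),\widetilde E')=\operatorname{Tr}(w_\nu dw_\nu^{-1},\widetilde E)\operatorname{Tr}(d,\widetilde E'),$$

and the pairing in (b) is exactly theirs. They write (6) with $d$ in place of $d^{-1}$. This is the same for extensions with real traces, which their inversion formula presupposes. They also tacitly take each $M_j$ to be $F$-stable. Step 2 shows that classes without an $F$-stable member contribute nothing.

**Formula (1) holds as printed when $W=W_L$.** In this case each $\mathcal N_j$ has one element. Take $w_\nu=1$, so that $D_\nu=C_j$, and put $Q_d=Q[\nu,d]$. Since $N_H(M_j)$ fixes $s_\nu$, conjugate elements $d$ give $H^F$-conjugate data $h_ds_\nu$, by (T). So $\operatorname{Tr}(d,\widetilde E)\,Q_d(v)=\mathsf Q(h_ds_\nu)$ is a class function of $d$, for every $E$ and $v$. For each $d$ some $\operatorname{Tr}(d,\widetilde E)$ is non-zero, because these traces span the class functions on $C$. Hence $Q_d$ is a class function and (b) applies.

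**Why the weights belong inside the pairing.** Let $G$ be split of type $G_2$ with $q\equiv1\pmod 3$, and let $L$ be a split maximal torus. Take $\sigma\in L^F$ of order $3$ with $H=\mathrm{SL}_3$, so that $W_1$ is generated by the reflections in the long roots. Take $\mathcal E$ of order $3$ with $W$ generated by the reflections in the short roots. There is one double coset, and $D_\nu=\{F,yF,y^{-1}F\}$ with $y$ of order $3$.

The torus of type $yF$ has $q^2+q+1\equiv3\pmod 9$ rational points, so its characters of order $3$ are non-trivial on $\sigma$. Thus $\omega_\nu(yF)$ is a primitive cube root of unity $\zeta$. A reflection in a long root fixes $\sigma$ and inverts both $y$ and $\mathcal E$, so $\omega_\nu(y^{-1}F)=\zeta^{-1}$. But $yF$ and $y^{-1}F$ are conjugate under both $W$ and $W_1$. So the weight is not a product of a class function on $C$ and a class function on $C_1$.
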